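# Short proofs of two theorems on Beauville $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give elementary proofs of both main theorems of Fernández-Alcober and Gül's *Beauville structures in finite $p$-groups*. The criterion for groups with a nice power structure is deduced from Hall's formula for $(uv)^p$, without the structure theory of potent groups. Beauville quotients of the Nottingham group of every possible order are constructed without computing its power structure.

## 1. Introduction

For elements $x,y$ of a finite group $G$, let $\Sigma(x,y)$ be the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle xy\rangle$. A *Beauville structure* consists of two generating pairs with $\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=1$. A group that has one is a *Beauville group*.

We write $G^k$ for the subgroup generated by the $k$th powers. A finite $p$-group is *potent* if $p$ is odd and $\gamma_{p-1}(G)\le G^p$, or if $p=2$ and $G'\le G^4$.

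Fernández-Alcober and Gül [FG] proved the following two theorems. The first extends, for $p$-groups, Catanese's criterion for abelian groups [C].

**Theorem A.** *Let $G$ be a $2$-generator finite $p$-group of exponent $p^e>1$, and put $q=p^{e-1}$. Suppose that one of the following holds:*

*(i) for all $x,y\in G$, we have $x^q=y^q$ if and only if $(xy^{-1})^q=1$;*

*(ii) $G$ is potent.*

*Then $G$ is a Beauville group if and only if $p\ge5$ and $|G^q|\ge p^2$. In that case every lift of a Beauville structure of $G/\Phi(G)$ is a Beauville structure of $G$.*

**Theorem B.** *Let $\mathcal N$ be the Nottingham group over $\mathbb F_p$, with $p$ odd. Put $n_0=2$ if $p\ge5$ and $n_0=5$ if $p=3$. For every $n\ge n_0$, some quotient of $\mathcal N$ of order $p^n$ is a Beauville group.*

### Previous proofs

The potent case of Theorem A rests in [FG] on the structure theory of González-Sánchez and Jaikin-Zapirain [GJ]. For odd $p$, that theory gives $\exp\Omega_i(N)\le p^i$ and $|N:N^{p^i}|=|\Omega_i(N)|$ for every normal subgroup $N$ of a potent group. It is applied to $G$, to a maximal subgroup and to a quotient. The proof also uses results of Xu [X] and Fernández-Alcober [F].

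Theorem B is obtained in [FG] from a classification of the Beauville quotients of $\mathcal N$. This requires Hall–Petrescu estimates for all $p^m$th powers, the calculation of two coefficients of these powers by York's matrix formula, and, for $p=3$, Klopsch's description of centralizers [K1].

Gül later extended case (i) to ramification structures [G2] and constructed a different family of Beauville $3$-groups [G1]. I know of no other proof of either theorem in full.

### What is new

The statements are those of [FG]. The two simplifications are as follows.

* **Theorem A.** In a potent group, the $q$th power map is a homomorphism modulo $[G^q,G]$, and $[G^q,G]=1$ if the image is cyclic. We derive both facts directly from one identity between two operations on normal subgroups. This replaces every use of [GJ], [X] and [F]. Beyond the basic properties of $p$-groups, the only input is Hall's formula for $(uv)^p$.
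* **Theorem B.** We use only that a power series commutes with its iterates. This confines the iterates to one line in each of the relevant two-dimensional sections of $\mathcal N$, and we factor out that line. The Hall–Petrescu estimates, the matrix calculation and the centralizer theorem are not needed.

Section 4, which neither proof uses, recovers the full classification of the Beauville quotients of $\mathcal N$.

From [FG] we keep the shape of the generating pairs, the passage to $G/G^p$ for $p\le3$, and the obstruction given by a subgroup of order $p$ lying in every $\Sigma(x,y)$. Other borrowed ideas are credited where they occur.

### Lines

Let $G$ be a noncyclic $2$-generator finite $p$-group. Each $x\notin\Phi(G)$ spans a *line* $L(x)$ in $G/\Phi(G)\cong\mathbb F_p^2$. Conjugate elements have the same line, and two elements outside $\Phi(G)$ generate $G$ exactly when their lines differ.

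The *triple* $x,y,xy$ of a generating pair occupies three lines. If $p\ge5$, the triples of
$$
(x,y)\quad\text{and}\quad(xy^2,xy^4) \tag{1}
$$
occupy six different lines, with slopes $0,\infty,1$ and $2,4,3$.

## 2. Proof of Theorem A

For a normal subgroup $N$ of a finite $p$-group $G$, put
$$
\delta N=[N,G],\qquad \pi N=N^p\cdot\delta^{p-1}N .
$$
Both operations preserve normality and inclusions. We use two standard facts.

**(H)** If $N\trianglelefteq G$ and $[u,v]\in N$, then $(uv)^p\equiv u^pv^p$ modulo $N^p\cdot\delta^{p-2}N$.

This follows from Hall's formula $(uv)^p\equiv u^pv^p \bmod (H')^p\gamma_p(H)$, where $H=\langle u,v\rangle$ [Hu, III.9.4].

**(N)** If $A,B\trianglelefteq G$ and $A\le B\cdot A^p\cdot\delta A$, then $A\le B$.

Indeed, we may factor out $B$, and a normal subgroup $A\ne1$ has a $G$-invariant subgroup of index $p$, which contains $A^p\cdot\delta A$.

The first lemma recasts a familiar power–commutator congruence (compare [FGJ]) as an exact identity.

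**Lemma 1.** *In every finite $p$-group, $\delta\pi N=\pi\delta N$ for all normal subgroups $N$.*

*Proof.* We use induction on $|N|$, the case $N=1$ being trivial. Put $K=(\delta^2N)^p\cdot\delta^pN$. By (H) applied to $\delta^2N$, the $p$th power map on $\delta N$ is a homomorphism modulo $K$, and
$$
[u^p,g]=u^{-p}(u[u,g])^p\equiv[u,g]^p \pmod K\qquad(u\in N,\ g\in G).
$$
Hence $\delta(N^p)\,K=(\delta N)^pK$, that is,
$$
\delta\pi N\cdot(\delta^2N)^p=\pi\delta N .
$$
By induction, $(\delta^2N)^p\le\pi\delta(\delta N)=\delta(\pi\delta N)$. Now apply (N) with $A=\pi\delta N$ and $B=\delta\pi N$. ∎

We now follow the power map one layer at a time, as is customary for powerful groups [DDMS, Chapter 2].

**Lemma 2.** *Let $G$ be potent of exponent $p^e=pq$, and put $Q=[G^q,G]$. Then $\theta(g)=g^qQ$ defines a homomorphism from $G$ onto $G^q/Q$. If its image is cyclic, or if $p\le3$, then $Q=1$, and so $G$ satisfies (i).*

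*Proof.* Put $P_n=\pi^nG$ and $Q_n=P_n^p\cdot\delta P_n=P_{n+1}\cdot\delta P_n$. Potency gives $\delta^{p-1}G\le\delta\pi G$ for odd $p$, and $\delta G\le\pi^2G$ for $p=2$. Applying $\pi^n$ and Lemma 1, we get in both cases
$$
\delta^{p-1}P_n\le Q_{n+1}. \tag{2}
$$
Also $(\delta P_n)^p\le\pi\delta P_n=\delta P_{n+1}\le Q_{n+1}$.

By (H) applied to $\delta P_n$, the $p$th power map is therefore a homomorphism $P_n\to P_{n+1}/Q_{n+1}$. It kills $\delta P_n$ and $P_{n+1}$, and hence $Q_n$. By (2), it maps each $G$-invariant subgroup $N\le P_n$ onto $(\pi N)Q_{n+1}/Q_{n+1}$. Composing these maps gives homomorphisms
$$
\theta_n:G\to P_n/Q_n,\qquad g\mapsto g^{p^n}Q_n,
$$
such that
$$
\theta_n(N)=(\pi^nN)Q_n/Q_n\qquad\text{for all }N\trianglelefteq G. \tag{3}
$$
In particular $\theta_n$ is onto, so $P_n=G^{p^n}$ by (N).

Take $n=e-1$. Since $P_e=1$, we have $Q_n=\delta P_n=Q$ and $\theta_n=\theta$. Moreover $Q=\pi^n\delta G$ by Lemma 1.

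Let $M=\ker\theta$, so that $\pi^nM\le Q$ by (3). If $G/M$ is cyclic, then $G/\delta M$ is abelian, so $\delta G=\delta M$. Thus
$$
Q=\pi^n\delta M=\delta\pi^nM\le\delta Q,
$$
which forces $Q=1$.

If $p\le3$, then potency gives $\delta G\le\pi G$, so $Q\le\pi^eG=1$. ∎

*Proof of Theorem A.* When (i) holds, $\Omega=\{g:g^q=1\}$ is a normal subgroup containing $G^p$, and its cosets are the fibres of $g\mapsto g^q$. We claim that, under either hypothesis,
$$
\text{if } G=\langle x,y\rangle \text{ and } \langle x^q,y^q\rangle \text{ is cyclic, then } \langle x^q,y^q\rangle=G^q. \tag{4}
$$
In the potent case $\theta$ then has cyclic image, so by Lemma 2 we may assume (i). Interchanging $x$ and $y$ if necessary, we have $x^q=(y^j)^q$ for some $j$. Then $x\in\Omega y^j$, so $G=\Omega\langle y\rangle$ and $G^q=\langle y^q\rangle$. This proves (4).

If $|G^q|=p$, then (4) gives $G^q\subseteq\Sigma(x,y)$ for every generating pair. So $G$ is not a Beauville group.

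Now let $|G^q|\ge p^2$, so that $G$ is not cyclic. For every generating pair, (4) shows that $\langle x^q\rangle$ and $\langle y^q\rangle$ are different subgroups of order $p$. Hence elements outside $\Phi(G)$ have order $pq$, and elements on different lines generate cyclic subgroups with trivial intersection. It follows that every lift of a Beauville structure of $G/\Phi(G)$ is a Beauville structure of $G$. For $p\ge5$, (1) provides one.

Finally, let $p\le3$. Then (i) holds by Lemma 2. The group $G/G^p$ is either $C_p\times C_p$ or nonabelian of order $27$. (In exponent $3$ we have $xx^yx^{y^2}=(xy^{-1})^3=1=(xy)^3=xx^{y^2}x^y$. So $x$ commutes with $x^y$, hence with $[x,y]$, and by symmetry $y$ commutes with $[x,y]$.) In these groups each nontrivial coset of the Frattini subgroup is a conjugacy class.

There are fewer than six lines, so any two generating triples contain elements $u$ and $v$, respectively, on the same line. Thus $v\equiv(u^j)^g \pmod{G^p}$ for some $j$ and $g$. Since $G^p\le\Omega$, we get $1\ne v^q=(u^{jq})^g$. Hence $G$ is not a Beauville group. ∎

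## 3. Proof of Theorem B

Let $p$ be odd. Congruences between integers are modulo $p$.

We regard $\mathcal N$ as the group of series $f=t+\cdots\in\mathbb F_p[[t]]$ under substitution. Thus $f^i$ denotes an iterate, and $f(t)^i$ an ordinary power. The series congruent to $t$ modulo $t^{k+1}$ form a normal subgroup $\mathcal N_k$ of index $p^{k-1}$. Two elements agree modulo $\mathcal N_k$ exactly when they agree modulo $t^{k+1}$. The elements of $\mathcal N_k\setminus\mathcal N_{k+1}$ have *depth* $k$.

For $f=t+\alpha t^{i+1}+\cdots$ and $g=t+\beta t^{j+1}+\cdots$, substitution gives
$$
f\circ g-g\circ f=(i-j)\alpha\beta\,t^{i+j+1}+\cdots. \tag{5}
$$
In particular, every nontrivial power of an element of depth $1$ has depth $\equiv1$, because it commutes with that element.

For $d\equiv1$ and $g=t+At^{d+1}+Bt^{d+2}+\cdots\in\mathcal N_d$, put
$$
v_d(g)=\begin{cases}(A,\,B-A^2)&\text{if }d=1,\\ (A,\,B)&\text{if }d>1.\end{cases}
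$$
Substitution shows that $v_d:\mathcal N_d\to\mathbb F_p^2$ is a surjective homomorphism with kernel $\mathcal N_{d+2}$. By (5), $\mathcal N_d/\mathcal N_{d+2}$ is central in $\mathcal N/\mathcal N_{d+2}$. So the following are normal subgroups of index $p^n$:
$$
W=\mathcal N_{n+1}\quad(n\not\equiv1),\qquad\qquad W=v_n^{-1}(L)\quad(n\equiv1,\ L\text{ a line in }\mathbb F_p^2). \tag{6}
$$

Taking $i=1$ or $2$ in (5) gives commutators of every depth at least $3$. Hence $\Phi(\mathcal N/W)=\mathcal N_3/W$ whenever such a $W$ lies in $\mathcal N_3$. We may therefore identify the line of $f\notin\mathcal N_3$ with $L(f)=\mathbb F_p\,v_1(f)$.

**Lemma 3.** *Let $f\notin\mathcal N_3$ and $d\equiv1$. If a power $g$ of $f$ lies in $\mathcal N_d$, then $v_d(g)\in L(f)$.*

*Proof.* This is clear for $d=1$, so let $d\ge p+1$. Write $f=t+\alpha t^2+\beta t^3+\cdots$ and $g=t+t^{d-1}h$, where $h=At^2+Bt^3+\cdots$. Since $p$ divides $d-1$, we have $f(t)^{d-1}=t^{d-1}(1+O(t^3))$. Therefore, modulo $t^{d+4}$,
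$$
0=f\circ g-g\circ f\equiv t^{d-1}\,(f'h-h\circ f)\equiv\big(A(\beta-\alpha^2)-B\alpha\big)\,t^{d+3}.
$$
So $(A,B)$ is a multiple of the nonzero vector $(\alpha,\beta-\alpha^2)=v_1(f)$. ∎

Following [K1] and [FG], let
$$
a=\frac{t}{1-t},\qquad b=\frac{t}{\sqrt{1-2t^2}} .
$$
They translate $t^{-1}$ by $-1$ and $t^{-2}$ by $-2$, respectively, so both have order $p$. Also $v_1(a)=(1,0)$ and $v_1(b)=(0,1)$.

**Proposition 4.** *Let $W$ be as in (6), with $n\ge n_0$, and let $c=ab^s$ with $s\not\equiv0$. If $\langle c\rangle\cap\mathcal N_n\le W$, then $G=\mathcal N/W$ is a Beauville group.*

*Proof.* Since $n_0\not\equiv1$, we have $W\le\mathcal N_{n_0+1}$. The first generating pair is $(a,b^s)$. If $p\ge5$, the second is $(x,y)=(ab^{2s},ab^{4s})$, as in (1).

If $p=3$, we count conjugates, as in [G1, Lemma 3.3]. The quotient $\mathcal N/\mathcal N_6$ of $G$ has order $3^5$, and $\mathcal N_4/\mathcal N_6$ is central of order $9$. An element outside $\mathcal N_3/\mathcal N_6$ thus has a centralizer of order at least $27$, and so at most $9$ conjugates. Its coset modulo $\mathcal N_3/\mathcal N_6$ has $27$ elements. We can therefore choose $x\in a\mathcal N_3$ and $y^{-1}\in b^s\mathcal N_3$ that are not conjugate in $G$ to $a$ and $b^s$, respectively. Here $v_1(xy)=(1,-s)$.

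Let $z$ be any conjugate of $x$, $y$ or $xy$. For every $p$ we have $L(z)\ne L(c)$. We must show that, in $G$, the group $\langle z\rangle$ meets $\langle c\rangle$, $\langle a\rangle$ and $\langle b^s\rangle$ trivially.

Suppose that $c^iW=z^jW\ne W$. The depth $d$ of $c^i$ satisfies $d\equiv1$, and $d<n$ by hypothesis. In both cases of (6), this gives $W\le\mathcal N_{d+2}$. By Lemma 3,
$$
0\ne v_d(c^i)=v_d(z^j)\in L(c)\cap L(z)=0,
$$
a contradiction.

Now let $u=a$ or $b^s$. It has order $p$ and lies outside $\Phi(G)$, so a nontrivial intersection forces $\langle u\rangle=\langle z\rangle$ in $G$. For $p\ge5$ this is impossible, since the lines differ. For $p=3$ it gives $u=z^{\pm1}$. Comparing values of $v_1$ then shows that $a$ is conjugate to $x$, or $b^s$ to $y^{-1}$, contrary to our choice. ∎

*Proof of Theorem B.* Let $c=ab$. If $n\not\equiv1$, take $W=\mathcal N_{n+1}$ and recall that no power of $c$ has depth $n$. If $n\equiv1$, take $W=v_n^{-1}(L(c))$ and use Lemma 3. In both cases $\langle c\rangle\cap\mathcal N_n\le W$, so Proposition 4 applies. ∎

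## 4. Supplement: all Beauville quotients of $\mathcal N$

Put $d_m=1+p+\cdots+p^m$, and call $L(a)$ and $L(b)$ the *axes*.

**Theorem C.** *Let $W$ be as in (6), with $n\ge n_0$. Then $\mathcal N/W$ fails to be a Beauville group if and only if $n=d_m$ for some $m$ and $W=v_n^{-1}(L)$ for an axis $L$.*

Every nontrivial normal subgroup of $\mathcal N$ appears in (6) [K2, Theorem 1.3], and there is no Beauville $p$-group of order less than $p^{n_0}$ [BBF]. With these two facts, which [FG] also quotes, Theorem C is the classification in [FG, Theorems 3.7, 3.10 and 3.11].

The proof needs one known fact about depths (see [Ke], [LR] and [FG, Corollary 3.4]). We prove it by the usual difference-operator method. By Lemma 3, only the leading coefficient has to be found.

**Lemma 5.** *If $f\notin\mathcal N_3$ and $L(f)$ is not an axis, then $f^{p^m}$ has depth $d_m$ for all $m\ge0$.*

*Proof.* The case $m=0$ is clear. Suppose that $g=f^{p^m}$ has depth $d=d_m$. By Lemma 3, $v_d(g)=(A,B)$ with $AB\ne0$.

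Let $\Delta h=h\circ g-h$ for $h\in\mathbb F_p[[t]]$. In characteristic $p$ we have $\Delta^pt=g^p-t$. Moreover
$$
\Delta t^i=iA\,t^{i+d}+B_i\,t^{i+d+1}+\cdots,
$$
where $B_i=iB$ if $d>1$, and $B_i=iB+\binom{i+1}{2}A^2$ if $d=1$. In both cases $B_i$ depends only on $i$ modulo $p$, and $B_{p-1}=-B$ and $B_p=0$.

Each application of $\Delta$ raises exponents by at least $d\equiv1$. So $\Delta^pt$ has no terms below $t^{pd+1}$, and the coefficient of $t^{pd+1}$ is $p!\,A^p=0$. To reach $t^{pd+2}$, exactly one application, say the $k$th, must raise the exponent by $d+1$. The coefficient of $t^{pd+2}$ is therefore
$$
A^{p-1}\sum_{k=1}^{p}(k-1)!\,B_k\prod_{j=k+2}^{p+1}j=-A^{p-1}B\ne0,
$$
since only the term $k=p-1$ survives. Thus $g^p$ has depth $pd+1=d_{m+1}$. ∎

*Proof of Theorem C.* The case $n\not\equiv1$ was settled in Section 3, so let $W=v_n^{-1}(L)$.

If $L$ is not an axis, then $L=L(ab^s)$ for some $s\not\equiv0$, and Proposition 4 applies by Lemma 3.

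If $n$ is none of the $d_m$, then Lemma 5 gives $\langle ab\rangle\cap\mathcal N_n\le\mathcal N_{n+p}\le W$. Again Proposition 4 applies.

Finally, let $n=d_m$ and let $L$ be an axis. Every generating triple occupies three lines, so it contains some $f$ whose line is not an axis. By Lemmas 3 and 5, $f^{p^m}\in\mathcal N_n\setminus W$. Hence the subgroup $\mathcal N_n/W$, of order $p$, lies in $\Sigma(x,y)$ for every generating pair. So $\mathcal N/W$ is not a Beauville group. ∎
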